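\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\fp}{\mathrm{f.p.}\!}
\newcommand{\cG}{{\cal G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\bf The two-point function of $-2\le c<1$ matter\\ coupled to 2D quantum gravity}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{18pt}
{\bf Abstract}
\end{center}

We determine the two-point function of the dilute $O(n)$ model coupled to two-dimensional quantum gravity, as a function of the loop gas time and the cosmological constant, for every central charge $-2\le c<1$. It was known for $c=0$ and $c=-2$. The result is a sum of exponentials whose masses are the eigenvalues of an explicit one-dimensional operator. We show that the masses approach an arithmetic progression, and we calculate its spacing and its offset. The offset vanishes precisely in the two known cases. We obtain $\eta=4$ for all $c$ and verify Fisher's relation, with exact amplitudes. For $c\to1$ the two-point function is expressed through the zeros of a Bessel function.

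\section{Introduction}

The simplest probe of distances in two-dimensional quantum gravity is the two-point function, the sum over closed surfaces with two marked points at separation $T$. For pure gravity with cosmological constant $\Lambda$, the transfer matrix of \cite{KKMW,Wat} gives, in suitable units \cite{AW},
\begin{equation}
G_\Lambda(T)=\Lambda^{3/4}\frac{\cosh(\Lambda^{1/4}T)}{\sinh^3(\Lambda^{1/4}T)}
=4\Lambda^{3/4}\sum_{k\ge1}k^2e^{-2k\Lambda^{1/4}T}.
\label{pure}
\end{equation}
Thus there is a tower of equidistant masses. The decay at large $T$ defines the index $\nu$, the singularity $T^{1-\eta}$ at small $T$ defines $\eta$, and the integral over $T$ gives $\gamma_{\rm str}$.

Matter can be added by means of the $O(n)$ model on a random lattice \cite{Kos89}. At its dilute critical point
\begin{equation}
n=2\cos\pi b,\qquad c=1-\frac{6b^2}{\theta},\qquad \theta\equiv1+b,\qquad 0<b\le1 ,
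\end{equation}
and $b=1/m$ corresponds to the unitary model $(m,m+1)$. The natural time is that of Ishibashi and Kawai \cite{IK}, in which a whole loop is removed in a single step. Ambj\o rn, Kristjansen and Watabiki \cite{AKW} derived the evolution equation in this time for all $n$. They solved it for $n=-2$ and found a two-point function with $\nu=1/2$ and $\eta=4$. For general $n$ they obtained the dimension of $T$, which was later tested numerically for the Ising model \cite{AAJK}.

The strongest result we know for general $n$ is that of Budd \cite{Budd}. For $0<n<2$ he proved a scaling limit for the distance from the boundary of a critical disk to a marked point, and he calculated its distribution. This is a result at $\Lambda=0$. Like the related work \cite{BBCK} it rests on scale invariance, and it does not give the masses. To our knowledge the two-point function at $\Lambda>0$ has remained unknown for all $n\neq0,-2$.

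Here we treat all $-2\le n<2$. We reduce the transfer matrix to the eigenvalue problem
\begin{equation}
\frac{q\,(\cosh\pi q-\cos\pi b)}{\sinh\pi q}\,\psi_k(u)=m_k\,\frac{\sinh u}{\sinh\theta u}\,\psi_k(u),
\qquad q=-i\frac{d}{du},
\label{eig}
\end{equation}
for odd functions on the real line, and we derive the following results.
\begin{enumerate}
\item The spectrum is discrete, $0<m_1<m_2\le\dots$, and
\begin{equation}
G_\Lambda(T)=\Lambda^{3b/2}\sum_{k\ge1}a_k^2\,e^{-m_k\Lambda^{b/2}T}.
\label{main}
\end{equation}
The coefficients $a_k$ are given in \eqref{ak}, and $a_1\ne0$.
\item As $k\to\infty$,
\begin{equation}
m_k=\mu\,(k+\delta)+O(k^{-1/b}),\qquad a_k^2=\tfrac12C\mu\,m_k^2\,(1+o(1)),
\label{asym}
\end{equation}
where
\begin{equation}
\mu=2\theta\cot\frac{\pi}{2\theta},\qquad
\delta=-\frac{(1-b)(1-2b)}{4b},\qquad
C=\frac{\pi}{b\,(2-n)} .
\label{consts}
\end{equation}
\item At short distances $G_\Lambda(T)\simeq C/T^3$, so $\eta=4$ for every $c$. For $b<1$ the $\Lambda$-dependent part of $\int dT\,G_\Lambda(T)$ is $-\frac{\pi b}{4}\Lambda^b$. Fisher's relation holds with $\nu=b/2$.
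\item For $c=0$ and $c=-2$ the error terms in \eqref{asym} are absent, and the results of \cite{AW,AKW} are recovered. For no other rational $b$ does $G_\Lambda$ have the form $\cosh/\sinh^3$. A third closed form, \eqref{bessel}, appears for $c\to1$.
\end{enumerate}
Our inputs are the lattice evolution equation of \cite{AKW} and the known disk amplitude. As in \cite{AKW}, the scaling limit is taken in the evolution equation; we do not prove convergence of the lattice amplitudes. No further assumption is made.

In section~\ref{lattice} we bring the lattice equation to a symmetric form. Section~\ref{cont} contains the continuum Hamiltonian and the derivation of \eqref{main}, and section~\ref{known} treats $c=0$ and $c=-2$. The mass formula is proved in section~\ref{masses}. Section~\ref{crit} deals with the critical indices and the limit $c\to1$, and section~\ref{disc} with what remains open.

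\section{The $O(n)$ model on a random lattice}\label{lattice}

\subsection{The model}

Planar surfaces are glued from polygons and carry closed, self-avoiding and mutually avoiding loops, which pass through triangles only. A loop has weight $n$, a triangle visited by a loop has weight $\kappa$, and an empty $i$-gon has weight $g_i$. We take $V(p)=\frac12p^2-\sum_ig_ip^i/i$ to be a polynomial.

Let $W(l)$ be the amplitude of a disk with $l$ boundary links, one of them marked. Its generating function has the one-cut form \cite{Kos89,KS,EK}
\begin{equation}
W(p)=\sum_{l\ge0}\frac{W(l)}{p^{l+1}}=\int_I\frac{\rho(s)\,ds}{p-s}.
\end{equation}
The interval $I$ lies to the left of $1/2\kappa$, the density $\rho$ has square root zeros at its ends, and
\begin{equation}
W(s+i0)+W(s-i0)+nW(1/\kappa-s)=V'(s),\qquad s\in I .
\label{saddle}
\end{equation}

\subsection{The transfer matrix}

Let $G(l,l',t)$ be the amplitude for a marked boundary of length $l$ to turn into a boundary of length $l'$ when the surface is peeled for a time $t$. Put $f(l,t)=\sum_{l'}G(l,l',t)f(l',0)$ and $f(p,t)=\sum_{l\ge1}f(l,t)p^{-l-1}$. The evolution equation of \cite[section 2.3]{AKW} is
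\begin{equation}
\partial_tf(p)=-\partial_p\oint\frac{ds}{2\pi i}\frac{1}{p-s}
\Big\{\big[2W(s)+nW(\tfrac1\kappa-s)-V'(s)\big]f(s)+nW(s)f(\tfrac1\kappa-s)\Big\}.
\label{evol}
\end{equation}
The contour encloses $I$, but neither $p$ nor the mirror image $1/\kappa-I$.

Following \cite{AW,AKW}, the amplitude for two unmarked boundaries at separation $t$ is
\begin{equation}
\cG(l_1,l_2,t)=\frac1{l_1}\sum_{l'}G(l_1,l',t)\,l'\,W(l'+l_2-2).
\end{equation}
(The shift by $2$ disappears in the scaling limit.) We therefore need \eqref{evol} only for the initial value $f(l,0)=l\,W(l+l_2-2)$. This is of the form
\begin{equation}
f(l)=l\int_Ids\,\psi(s)\,s^{l-1},\qquad\text{that is,}\qquad f(p)=\int_I\frac{\psi(s)\,ds}{(p-s)^2},
\label{ansatz}
\end{equation}
with $\psi(s)=\rho(s)s^{l_2-1}$.

The form \eqref{ansatz} is preserved in time. To see this, shrink the contour in \eqref{evol} onto $I$. The jump of a product across $I$ is the jump of the first factor times the mean boundary value of the second, plus the same with the factors exchanged. By \eqref{saddle} the coefficient of the jump of $f$ vanishes. Only the jump of $W$ is left, and the right hand side of \eqref{evol} becomes
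\[
\int_I\frac{\rho(s)\,ds}{(p-s)^2}\,\big[f(s+i0)+f(s-i0)+nf(1/\kappa-s)\big].
\]
In the variable $x=1/2\kappa-s$ we obtain
\begin{equation}
\partial_t\psi(x,t)=\rho(x)\;\fp\int dx'\left[\frac{2}{(x-x')^2}+\frac{n}{(x+x')^2}\right]\psi(x',t),
\label{sym}
\end{equation}
where the finite part is the mean of the integrals passing above and below the pole.

Equation \eqref{sym} is exact on the lattice and closed for every $n$. Its generator is symmetric with respect to $dx/\rho$. It describes small fluctuations of the relaxing eigenvalue gas, in line with the stochastic interpretation of string field time in \cite{JR}.

\section{The continuum theory}\label{cont}

\subsection{The disk amplitude}

Near the critical point we replace $x$ by $\epsilon x/2\kappa$ and put $l=L/\epsilon$, so that $(2\kappa s)^l\to e^{-Lx}$. At the dilute point the density is a constant times $\epsilon^\theta$ times \cite{Kos89,KS}
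\begin{equation}
\rho(x)=\frac{M^\theta}{2\pi}\sinh\theta u,\qquad x=M\cosh u,\qquad M=\sqrt\Lambda .
\label{rho}
\end{equation}
Equivalently $W(L)=\theta M^\theta K_\theta(ML)/2\pi L$. For $b=1$ this is the disk amplitude of \cite{AKW}. The kernel in \eqref{sym} is homogeneous, so the equation keeps its form on $x\ge M$ when $t\propto\epsilon^{-b}T$. The normalisation \eqref{rho} fixes our unit of $T$. We have
\begin{equation}
\cG_\Lambda(L_1,L_2,T)=\int_M^\infty dx\,e^{-L_1x}\psi(x,T),\qquad\psi(x,0)=\rho(x)e^{-L_2x}.
\label{GLL}
\end{equation}
It follows that $\cG_\Lambda(L_1,L_2,T)=M^{2+b}\cG_1(ML_1,ML_2,M^bT)$, and we set $M=1$ unless $\Lambda$ is displayed.

\subsection{The Hamiltonian}

With $x=\cosh u$ and $x'=\cosh v$ one has
\begin{equation}
\frac{4\sinh u\sinh v}{(x-x')^2}=\frac1{\sinh^2\frac{u-v}2}-\frac1{\sinh^2\frac{u+v}2},\qquad
\frac{4\sinh u\sinh v}{(x+x')^2}=\frac1{\cosh^2\frac{u-v}2}-\frac1{\cosh^2\frac{u+v}2}.
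\end{equation}
The square root zero of $\psi$ at $x=1$ is a simple zero in $u$, and we extend $\psi$ to an odd function of $u$. Then \eqref{sym} reads $\partial_T\psi=-H\psi$ with
\begin{equation}
H=\frac1w\,\Omega,\qquad w(u)=\frac{\sinh u}{\sinh\theta u},\qquad
\Omega\psi(u)=-\fp\int_{-\infty}^\infty dv\,N(u-v)\psi(v),
\end{equation}
\begin{equation}
N(u)=\frac1{4\pi}\left[\frac1{\sinh^2(u/2)}+\frac{\cos\pi b}{\cosh^2(u/2)}\right].
\end{equation}
The operator $\Omega$ is a convolution. For $|\Im q|<1$ it multiplies $e^{iqu}$ by
\begin{equation}
\Omega(q)=q\coth\pi q-\frac{q\cos\pi b}{\sinh\pi q},
\end{equation}
which gives \eqref{eig}. From the partial fraction expansion
\begin{equation}
\frac1{\Omega(q)}=\frac2\pi\sum_{\beta\in b+2\mathbb Z}\frac1{q^2+\beta^2}
\label{pf}
\end{equation}
we see that $\Omega^{-1}$ is convolution with
\begin{equation}
Q(u)=\frac1\pi\sum_{\beta\in b+2\mathbb Z}\frac{e^{-|\beta u|}}{|\beta|}
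=\frac1\pi\int_{|u|}^\infty dv\,\frac{\cosh(1-b)v}{\sinh v}.
\label{Q}
\end{equation}

We work with odd functions and the scalar product $\la f,g\ra=\int_0^\infty fg\,w\,du$. The precise definition of $H$ is
\begin{equation}
H^{-1}f=Q*(wf)=\int_0^\infty dv\,Q(\cdot,v)\,w(v)f(v),\qquad Q(u,v)=Q(u-v)-Q(u+v).
\end{equation}
Since $\Omega(q)>0$, this operator is positive and injective. It is Hilbert--Schmidt, because $Q$ is square integrable and
\begin{equation}
\theta^{-1}e^{-b|u|}\le w(u)\le e^{-b|u|}.
\label{wb}
\end{equation}
Hence $H$ has an orthonormal basis of eigenfunctions $\psi_k$, with eigenvalues $m_k>0$ and $\sum m_k^{-2}<\infty$. Moreover $Q(u)$ is strictly decreasing in $|u|$, so $Q(u,v)>0$ for $u,v>0$, also when $n$ is negative. By the Perron--Frobenius theorem $m_1$ is simple and $\psi_1>0$ on $u>0$.

Expanding \eqref{GLL} in this basis gives
\begin{equation}
\cG_1(L_1,L_2,T)=\frac1{2\pi}\sum_k\hat\psi_k(L_1)\hat\psi_k(L_2)\,e^{-m_kT},\qquad
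\hat\psi_k(L)=\int_1^\infty dx\,e^{-Lx}\psi_k .
\label{spec}
\end{equation}
As a check we integrate over $T$, which replaces $e^{-TH}$ by $H^{-1}$. Using $\int_1^\infty dx\,e^{-Lx}\sin qu=qK_{iq}(L)/L$ we find
\[
L_1L_2\int_0^\infty dT\,\cG_\Lambda=\frac1{\pi^2}\int_0^\infty dq\,\frac{q\sinh\pi q}{\cosh\pi q-\cos\pi b}\,K_{iq}(ML_1)K_{iq}(ML_2).
\]
This is the known form of the two-loop amplitude \cite{MSS,Kos92}.

\subsection{The two-point function}

To shrink the boundaries to points we need $\psi_k$ at large $u$. Let $b<1$, and write $\lesssim$ for inequalities valid up to a constant factor. Define
\begin{equation}
A[f]=\frac{\pi b}2\lim_{u\to\infty}e^{bu}f(u),\qquad h(u)=\sinh bu,\qquad\tilde h=Q*(wh).
\end{equation}
The function $h$ satisfies $\Omega h=0$ and is not normalisable. However, $wh$ is bounded, so $\tilde h$ is bounded and normalisable. Fubini's theorem gives $\la h,H^{-1}f\ra=\la\tilde h,f\ra$ for all normalisable $f$.

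By \eqref{Q}, $Q(u)=e^{-b|u|}/\pi b+O(e^{-(2-b)|u|})$ away from its logarithmic singularity at $u=0$. If $g$ is odd and $|g|\le e^{-b'|u|}$ for some $b'>b$, it follows that
\begin{equation}
|Q*g|\lesssim e^{-b|u|},\qquad A[Q*g]=\int_0^\infty h\,g\,du .
\label{tail}
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}
|H^{-1}f|\lesssim(Q^2*w)^{1/2}\,\|f\|\lesssim e^{-b|u|/2}\,\|f\| .
\label{cs}
\end{equation}
For $f$ in the domain of $H^2$ we may thus apply \eqref{tail} to $g=wHf$, with $b'=3b/2$. This yields
\begin{equation}
|f|\lesssim\|H^2f\|\,e^{-b|u|},\qquad A[f]=\la h,Hf\ra=\la\tilde h,H^2f\ra .
\label{Af}
\end{equation}
In particular $|\psi_k|\lesssim m_k^2e^{-b|u|}$, and
\begin{equation}
a_k\equiv A[\psi_k]=m_k\int_0^\infty du\,\frac{\sinh u\,\sinh bu}{\sinh\theta u}\,\psi_k(u)=m_k^2\la\tilde h,\psi_k\ra .
\label{ak}
\end{equation}
Since $\psi_1>0$, we have $a_1>0$.

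At large $u$ one has $e^{u}\simeq2x$. Therefore $L^{1-b}\hat\psi_k(L)$ tends to $2^{1-b}\Gamma(1-b)a_k/\pi b$ as $L\to0$, and it is bounded by a constant times $m_k^2$. The series $\sum m_k^4e^{-m_kT}$ converges, so the limit may be taken term by term in \eqref{spec}. Restoring $\Lambda$,
\begin{equation}
\lim_{L_1,L_2\to0}(L_1L_2)^{1-b}\,\cG_\Lambda(L_1,L_2,T)=Z_b\,G_\Lambda(T),\qquad
Z_b=\frac{2^{1-2b}\,\Gamma(-b)^2}{\pi^3},
\label{limit}
\end{equation}
with $G_\Lambda$ given by \eqref{main}. The double pole of $Z_b$ at $b=1$ corresponds to the two logarithms found in \cite{AKW}.

The moments of $G_1$ can be written without solving \eqref{eig}. For integer $j\ge3$, \eqref{ak} gives
\begin{equation}
I_j\equiv\int_0^\infty dT\,\frac{T^j}{j!}\,G_1(T)=\sum_k\frac{a_k^2}{m_k^{j+1}}
=\int_{\mathbb R_+^j}h(u_1)h(u_j)\prod_{i=1}^{j-1}Q(u_i,u_{i+1})\prod_{i=1}^jw(u_i)\,du_i .
\label{moments}
\end{equation}
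These moments determine $G_1$, because it decays exponentially. They also enclose the mass gap:
\begin{equation}
({\rm Tr}\,H^{-j})^{-1/j}\le m_1\le I_j/I_{j+1},
\label{encl}
\end{equation}
and both bounds tend to $m_1$ as $j\to\infty$.

\section{The $c=0$ and $c=-2$ strings}\label{known}

For any $b$ we introduce the coordinate
\begin{equation}
\tau(u)=\int_u^\infty w(v)\,dv,\qquad\ell\equiv\tau(0)=\frac\pi{2\theta}\tan\frac\pi{2\theta}=\frac\pi\mu .
\end{equation}
For $b=\frac12$ and $b=1$ the substitution $y=\sinh bu$ gives
\[
\left[\frac1{(x-x')^2}+\frac{\cos\pi b}{(x+x')^2}\right]dx\,dx'=\left[\frac1{(y-y')^2}-\frac1{(y+y')^2}\right]dy\,dy' .
\]
Hence $H=(y^2+\frac34)|\partial_y|$ and $H=2(y^2+1)|\partial_y|$ respectively. With $y=y_0\cot\phi$, the operator $(y^2+y_0^2)|\partial_y|$ has the eigenfunctions $\sin2k\phi$ and the eigenvalues $2ky_0$. In both cases this means
\begin{equation}
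\psi_k=\sqrt{2/\ell}\,\sin(\mu k\tau),\qquad m_k=\mu k,
\end{equation}
with $\mu=\sqrt3$ and $\mu=4$. The integral in \eqref{ak}, which makes sense also for $b=1$, reduces to $\int_0^{\pi/2}\cot\phi\,\sin2k\phi\,d\phi=\pi/2$. It gives $a_k^2=\frac12C\mu m_k^2$, so that
\begin{equation}
G_\Lambda(T)=C\Big(\frac\mu2\Big)^3\Lambda^{3b/2}\,\frac{\cosh z}{\sinh^3z},\qquad z=\frac\mu2\Lambda^{b/2}T .
\label{closed}
\end{equation}
For $b=\frac12$ this is \eqref{pure}.

For $b=1$ we have $x=1/\sin\phi$, and an integration by parts gives, as $L_i\to0$,
\[
\hat\psi_k(ML_i)\simeq-2k\sqrt{\frac8\pi}\,\Big(\xi_i+\sum_{j=1}^k\frac2{2j-1}\Big),\qquad\xi_i=\log\frac{ML_i}2+\gamma_E-1 .
\]
The sum \eqref{spec} is then, up to terms which stay finite,
\begin{equation}
\cG_\Lambda\simeq\frac{4\Lambda^{3/2}}{\pi^2}\left\{\frac{\cosh z}{\sinh^3z}\Big[\xi_1\xi_2+\tfrac32(\xi_1+\xi_2)\Big]
-\frac{1+\cosh^2z}{4\sinh^3z}\log\Big(\frac{\cosh z-1}{\cosh z+1}\Big)(\xi_1+\xi_2)\right\}.
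\end{equation}
These are the two terms displayed in \cite[section 5.3]{AKW}, up to the overall normalisation and constants added to the logarithms. The time used there is $2T$. For $b=1$ our $G_\Lambda$ is proportional to the coefficient of $\log L_1\log L_2$.

\section{The mass spectrum}\label{masses}

We now prove \eqref{asym} for $0<b<1$. All estimates in this section are uniform for $b$ in compact subsets of $(0,1)$. We first solve the problem at $\Lambda=0$, then build approximate eigenfunctions from its solution, and finally count the levels. This plan has been used for the fractional Laplacian \cite{Kwa} and for the sloshing problem \cite{LPPS}. The counting is done here by a different argument.

\subsection{The scale invariant problem}

At large $u$ the functions $w$ and $\tau$ approach $w_0=e^{-bu}$ and $\tau_0=e^{-bu}/b$. We look for a function $\Phi(\zeta)$ such that
\begin{equation}
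(\Omega-\lambda w_0)\,\Phi(\lambda\tau_0(u))=0\qquad\text{for all real }u .
\label{corner}
\end{equation}
For $|\Re z|<1/b$ we have $\Omega\,\tau_0^{-z}=b\,\omega(z)\,\tau_0^{-z}$, where
\[
\omega(z)=\frac{z\,(\cos\pi bz-\cos\pi b)}{\sin\pi bz}.
\]
As in \cite{Budd}, a Mellin transform leads to a difference equation:
\begin{equation}
\Phi(\zeta)=\int_{\Re z=1/2}\frac{dz}{2\pi i}\,\zeta^{-z}X(z),\qquad X(z+1)=\omega(z)X(z).
\label{mellin}
\end{equation}
The Mellin transform $\Gamma(z)\sin\frac{\pi z}2$ of $\sin\zeta$ solves the same equation with $z\cot\frac{\pi z}2$ in place of $\omega$. We therefore put
\[
g(z)=\log\frac{\omega(z)}{z\cot(\pi z/2)} .
\]
Let $z_0=\min(2,1/b)>1$. In the strip $|\Re z|<z_0$, numerator and denominator are analytic and vanish only at $z=\pm1$, where both have simple zeros. So $g$ is analytic and even there. It is real on the imaginary axis and decays exponentially as $|\Im z|\to\infty$. Define
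\begin{equation}
X(z)=\Gamma(z)\sin\frac{\pi z}2\;e^{B(z)},\qquad B(z)=\frac12\int_{-\infty}^\infty dq\,g(iq)\cot\pi(iq-z),
\end{equation}
at first for $0<\Re z<1$. Moving the contour continues $B$ to $-z_0<\Re z<1+z_0$, and the residue of the cotangent gives $B(z+1)-B(z)=g(z)$. Thus $X$ solves the difference equation, which continues it further to the right. Its only singularities in $-z_0<\Re z<2+1/b$ are a simple pole at $z=-1$, with residue $e^{B(-1)}$, and at most a simple pole at $z=1+1/b$.

We need two properties of $B$. First, $B(1-z)=-B(z)$ because $g$ is even. Hence $B(0)=-g(0)/2$ and $B(-1)=-g(0)/2-g(1)$. From $e^{g(0)}=(1-\cos\pi b)/2b$ and $e^{g(1)}=2b$ we get
\begin{equation}
e^{2B(-1)}=\frac1{b(2-n)}=\frac C\pi .
\label{Bm}
\end{equation}
Second, the cotangent tends to $\pm i$ as $\Im z\to\pm\infty$. So $B(z)\to\pm i\pi\delta$, exponentially fast in any vertical strip, where
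\[
\pi\delta=\int_0^\infty g(iq)\,dq=\int_0^\infty dq\left[\log\frac{|1-e^{-\pi bq+i\pi b}|^2}{1-e^{-2\pi bq}}+\log\tanh\frac{\pi q}2\right].
\]
We expand the logarithms and use $\sum_{j\ge1}j^{-2}\cos j\pi b=\pi^2(\frac16-\frac b2+\frac{b^2}4)$. The result is
\begin{equation}
\delta=\Big(1-\frac b2-\frac1{4b}\Big)-\frac14,
\end{equation}
which is the value in \eqref{consts}.

On vertical lines $X$ grows at most like a power. The integral \eqref{mellin} therefore exists as a distribution in $\log\zeta$, and its contour can be moved by one unit, which proves \eqref{corner}. Furthermore, $X$ differs by an exponentially decaying function from $\Gamma(z)\sin(\frac{\pi z}2-\pi\delta)$, the Mellin transform of $\sin(\zeta-\pi\delta)$. Consequently
\begin{equation}
\Phi(\zeta)=\sin(\zeta-\pi\delta)+r(\zeta),
\end{equation}
where $r$ is real and is given by an absolutely convergent Mellin integral. Moving that contour past the poles on either side shows that all $(\zeta\partial_\zeta)^jr$ are bounded, and that
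\begin{equation}
|r(\zeta)|\lesssim\min(1,\zeta^{-1-1/b}),\qquad\Phi(\zeta)=e^{B(-1)}\zeta+o(\zeta)\quad(\zeta\to0).
\label{rb}
\end{equation}

\subsection{Approximate eigenfunctions}

Let $\lambda=\lambda_k\equiv\mu(k+\delta)$ with $k$ large, and put
\begin{equation}
\Psi(u)=\sin(\lambda\tau(u)-\pi\delta)+r(\lambda\tau_0(u))-r(\lambda\tau_0(-u)).
\end{equation}
The first term is odd, because $\lambda\ell-\pi\delta=k\pi$ and $\tau(-u)=2\ell-\tau(u)$. By \eqref{wb} and \eqref{rb},
\begin{equation}
\|\Psi\|^2=\ell/2+O(1/\lambda).
\label{norm}
\end{equation}

To apply $\Omega$ to the oscillating term we move into the complex plane. Near $u=0$ one has $N(u)\simeq1/\pi u^2$. So if $f$ is bounded and analytic in $0\le\Im u\le\sigma<\pi$, then
\begin{equation}
\Omega f(u)=-if'(u)-S[f](u),\qquad S[f](u)=\int_{\mathbb R+i\sigma}dv\,N(u-v)f(v).
\label{shift}
\end{equation}
We use this for $E=e^{i\pi\delta-i\lambda\tau}$ and $E_0=e^{i\pi\delta-i\lambda\tau_0}$. Since $w'/w$ is bounded for $|\Im u|\le1$, we can fix $\sigma\in(0,1)$ such that $\Re w(u+is)\ge w(u)/2$ for real $u$ and $0\le s\le\sigma$. The same holds for $w_0$. Then $E$ and $E_0$ are bounded in the strip, and
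\begin{equation}
|E(u+i\sigma)|\le e^{-\sigma\lambda w(u)/2},\qquad|E_0(u+i\sigma)|\le e^{-\sigma\lambda w_0(u)/2}.
\label{Eb}
\end{equation}
We have $-iE'=\lambda wE$ and $-iE_0'=\lambda w_0E_0$. Taking imaginary parts in \eqref{shift} and using \eqref{corner}, we get
\[
(\Omega-\lambda w)\sin(\lambda\tau-\pi\delta)=\Im S[E],\qquad
(\Omega-\lambda w_0)\,r(\lambda\tau_0)=-\Im S[E_0].
\]
Let $E_+$ be equal to $E$ for $\Re v>0$ and to zero otherwise. Our choice of $\lambda$ implies $E(-\bar v)=\overline{E(v)}$, and hence $\Im S[E](u)=\Im S[E_+](u)-\Im S[E_+](-u)$. Altogether
\begin{equation}
(\Omega-\lambda w)\Psi(u)=\Delta(u)-\Delta(-u),\qquad
\Delta=\Im S[E_+-E_0]+\lambda(w_0-w)\,r(\lambda\tau_0).
\end{equation}

We now estimate $\Delta$. In the right half of the strip, both $w-w_0$ and $\tau-\tau_0$ are $O(e^{-(2+b)\Re v})$. Together with \eqref{wb} this gives
\begin{equation}
|w-w_0|\,e^{(1+b)u}\lesssim e^{-|u|}\qquad\text{for all real }u .
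\label{ww}
\end{equation}
By \eqref{rb}, the second term of $\Delta$ is thus $O(\lambda^{-1/b}e^{-|u|})$. For the first term take $v=u+i\sigma$. If $u>0$, \eqref{Eb} gives
\[
|E-E_0|\lesssim e^{-2u}\,\lambda w_0(u)\,e^{-\sigma\lambda w_0(u)/2\theta}\lesssim e^{-2u}(\lambda w_0(u))^{-1/b}=\lambda^{-1/b}e^{-u}.
\]
If $u<0$, it gives $|E_0|\lesssim(\lambda w_0(u))^{-1/b}=\lambda^{-1/b}e^{-|u|}$. Since $|N(u-i\sigma)|\lesssim e^{-|u|}$, we conclude that
\begin{equation}
|\Delta(u)|\lesssim\lambda^{-1/b}(1+|u|)\,e^{-|u|}.
\label{Db}
\end{equation}

The function $\Psi$ is bounded with bounded derivatives, so $\Psi=Q*\Omega\Psi$. By \eqref{Db} it lies in the domain of $H$, and $R=(H-\lambda)\Psi$ satisfies
\begin{equation}
\|R\|\lesssim\lambda^{-1/b},\qquad|\la h,R\ra|\lesssim\lambda^{-1/b}.
\label{Rb}
\end{equation}
The second bound uses $b<1$. By the first bound and \eqref{norm}, $H$ has an eigenvalue within $O(k^{-1/b})$ of $\lambda_k$.

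\subsection{Counting the levels}

It remains to show that this eigenvalue is the $k$-th one. We deform $b$ to $\frac12$, within a compact subinterval of $(0,1)$.

In the variable $y=bu$, the Rayleigh quotient of $H$ is
\[
\int\frac{dq}{2\pi}\,\Omega(bq)\,|\tilde f(q)|^2\Big/\int dy\,w(y/b)\,f(y)^2,
\]
where $\tilde f$ is the Fourier transform of $f$. The $b$-derivative of $\log\Omega(bq)$ is bounded uniformly in $q$, as is seen term by term in \eqref{pf}. The $b$-derivative of
\[
\log w(y/b)=-|y|+\log(1-e^{-2|y|/b})-\log(1-e^{-2\theta|y|/b})
\]
is bounded uniformly in $y$. The min-max principle then gives
\begin{equation}
|\log m_j(b)-\log m_j(b')|\lesssim|b-b'|\qquad\text{uniformly in }j .
\label{lip}
\end{equation}

Let $k+d_k(b)$ be the number of eigenvalues not exceeding $\lambda_k+\mu/2$. We claim that there is $\varepsilon_0>0$ such that, for all large $k$,
\begin{equation}
d_k(b')\le d_{k+1}(b)\qquad\text{whenever }|b-b'|\le\varepsilon_0/k .
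\label{step}
\end{equation}
Indeed, $\mu$ and $\delta$ are smooth in $b$. By \eqref{lip}, if $\varepsilon_0$ is small, the $k+d_k(b')$ eigenvalues counted at $b'$ lie below $\lambda_k+3\mu/4$ at $b$. There is a further eigenvalue at a distance less than $\mu/4$ from $\lambda_{k+1}$. This proves \eqref{step}.

For $b'=b$, \eqref{step} shows that $d_k(b)$ is eventually non-decreasing. Call its limit $d(b)\le\infty$. The series $\sum\varepsilon_0/k$ diverges, so from any starting value of $k$, finitely many steps \eqref{step} lead from any $b'$ to any $b$. Hence $d(b')\le d(b)$, and by symmetry $d$ is constant. Section~\ref{known} gives $d(\frac12)=0$.

The integers $d_k(b)$ therefore vanish for large $k$. This means that $m_k$ is the only eigenvalue in $(\lambda_k-\mu/2,\lambda_k+\mu/2]$, and the first formula in \eqref{asym} follows.

\subsection{The coefficients}

All other eigenvalues are at least $\mu/2$ away from $\lambda_k$. By \eqref{Rb} and \eqref{norm}, $\Psi=\alpha\psi_k+O(\lambda^{-1/b})$ in norm, with $\alpha^2\to\ell/2$. We calculate $A[\Psi]$ in two ways. From \eqref{rb},
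\[
A[\Psi]=\tfrac\pi2\,e^{B(-1)}\lambda .
\]
From \eqref{tail}, \eqref{Rb} and \eqref{ak},
\[
A[\Psi]=\la h,\lambda\Psi+R\ra=\lambda\la\tilde h,\lambda\Psi+R\ra+\la h,R\ra
=\alpha\,a_k\frac{\lambda^2}{m_k^2}+O(\lambda^{2-1/b}).
\]
The error is $o(\lambda)$ because $b<1$. With \eqref{Bm} and $\ell=\pi/\mu$ we get
\[
\frac{a_k^2}{m_k^2}\to\frac2\ell\cdot\frac{\pi^2}4\cdot\frac C\pi=\frac{C\mu}2 .
\]
This completes the proof of \eqref{asym}.

\section{Critical properties and fractal structure}\label{crit}

\subsection{The indices $\nu$ and $\eta$}

At large $T$ the first term of \eqref{main} dominates, since $m_1$ is simple and $a_1\neq0$. At small $T$, \eqref{asym} turns the series into a Riemann sum for $\frac12C\int_0^\infty m^2e^{-mT}dm$. Thus
\begin{equation}
G_\Lambda(T)\simeq a_1^2\Lambda^{3b/2}e^{-m_1\Lambda^{b/2}T}\quad(T\to\infty),\qquad
G_\Lambda(T)\simeq\frac C{T^3}\quad(T\to0).
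\end{equation}
We read off $\nu=b/2$ and $\eta=4$. The dimension $d_H=1/\nu=2/b$ is the one expected from power counting \cite{IK,AKW}.

The constant $C$ can be checked against \cite{Budd}. At $\Lambda=0$ the kernel $Q(u,v)$ becomes $Q(\log(x/x'))$, and $\int dT\,\cG_0(1,L_2,T)\simeq L_2^{b-1}/(2\pi\sin\pi b)$ for small $L_2$. Setting $\Lambda=0$ in \eqref{limit}, we then expect a marked point to lie further than $T\gg1$ from a boundary of unit length with probability
\[
2\pi\sin\pi b\;\frac{Z_bC}{2T^2}=\frac{\Gamma(-b)^2}{\pi b}\cot\Big(\frac{\pi b}2\Big)\frac1{(2^bT)^2}.
\]
Budd's time is $2^bT$, corresponding to $\rho=x^\theta/2\pi$. The right hand side is exactly the tail proved for $0<n<2$ in \cite[Proposition 1]{Budd}.

\subsection{The susceptibility}

The integral of $G_\Lambda$ needs a cut-off at small $T$. We show that for $b<1$ and $s\to\infty$
\begin{equation}
\chi(\Lambda)\equiv\int_0^\infty dT\,(1-e^{-sT})^3\,G_\Lambda(T)={\rm const}\cdot s^2-\frac{\pi b}4\Lambda^b+O(s^{1-1/b}),
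\label{chi}
\end{equation}
where the constant does not depend on $\Lambda$. By scaling it suffices to take $\Lambda=1$.

Put $h_s=h-sH(H+s)^{-1}\tilde h$ and $U=h-3h_s+3h_{2s}-h_{3s}$. By \eqref{ak}, $\la\psi_k,h_s\ra=a_k/(m_k+s)$, so
\[
\la\psi_k,U\ra=a_k\int_0^\infty dT\,(1-e^{-sT})^3e^{-m_kT}=O(a_k/m_k^4).
\]
Thus $U$ lies in the domain of $H^2$, and \eqref{Af} gives $\chi(1)=A[U]$.

We approximate $h_s$ by means of the scale invariant problem. Let $\tilde\Phi$ be the inverse Mellin transform of $X(z)/\sin\pi z$ along $\Re z=\frac32$. The extra factor changes the sign in the difference equation, so $(\Omega+sw_0)\tilde\Phi(s\tau_0)=0$. Since $\omega(1)=0$, the function $X$ vanishes at the integers $2\le z<1+1/b$. The first pole to the right of the contour is therefore at most a simple one at $1+1/b$. To the left there are simple poles at $1$ and $0$ and a double pole at $-1$. After a change of normalisation,
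\[
|\tilde\Phi(\zeta)|\lesssim\min(\zeta^{-1},\zeta^{-1-1/b}),\qquad
\tilde\Phi(\zeta)=\zeta^{-1}+c_0+\zeta\,(c_1\log\zeta+c_2)+o(\zeta)\quad(\zeta\to0).
\]

Let $F_s(u)=\frac s{2b}[\tilde\Phi(s\tau_0(u))-\tilde\Phi(s\tau_0(-u))]$, and define $R_s$ by $(\Omega+sw)F_s=wR_s$. The bounds on $\tilde\Phi$ and \eqref{ww} give
\[
|F_s|\lesssim e^{b|u|},\qquad|wR_s|\lesssim s^{1-1/b}e^{-|u|}.
\]
The difference $F_s-h$ is bounded with bounded derivatives, and $\Omega h=0$. Convolving the equation for $F_s$ with $Q$, we get $(1+sH^{-1})(F_s-h)=H^{-1}R_s-s\tilde h$. In other words
\[
F_s=h_s+D_s,\qquad D_s=(H+s)^{-1}R_s .
\]
By \eqref{tail} and \eqref{cs},
\[
A[D_s]=\la h,R_s-sD_s\ra=\la h_s,R_s\ra=\la F_s-D_s,R_s\ra=O(s^{1-1/b}).
\]

Up to this error we may replace $U$ by $h-3F_s+3F_{2s}-F_{3s}$. In the large $u$ expansion of this combination, the terms proportional to $e^{bu}$, to $s$ and to $s^2(\log s-bu)e^{-bu}$ cancel. What is left is $(-\frac12+{\rm const}\cdot s^2)\,e^{-bu}$, where the $-\frac12$ comes from $h$. This proves \eqref{chi}. For $b=\frac12$ the finite part $-\pi/8$ also follows directly from \eqref{closed}.

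Equation \eqref{chi} gives $\gamma_{\rm str}=-b$, the known value. Together with the case $b=1$ of \cite{AKW}, we have Fisher's relation
\begin{equation}
\gamma_{\rm str}=\nu\,(2-\eta)
\end{equation}
for all $-2\le c<1$.

\subsection{The limit $c\to1$}

Use again $y=bu$ and let $b\to0$. By \eqref{wb}, $w\to e^{-|y|}$ uniformly. By \eqref{pf}, $b^2\Omega^{-1}$ is convolution with $e^{-|y|}/\pi$, up to a kernel of $L^1$ norm $O(b^2)$. Hence $b^2w^{1/2}H^{-1}w^{-1/2}$ converges in operator norm on $L^2(dy)$, and $b^2w^{1/2}\tilde h$ converges in $L^2(dy)$. We may therefore pass to the limit in $G_1(T)=\la\tilde h,H^4e^{-TH}\tilde h\ra$.

The limit of $H/b^2$ is $\frac\pi2e^y(1-\partial_y^2)$ on $y>0$, with a Dirichlet condition at $y=0$. Let $j_k$ be the $k$-th positive zero of the Bessel function $J_2$. The normalised eigenfunctions are $J_2(j_ke^{-y/2})/|J_1(j_k)|$, and the eigenvalues are $\pi j_k^2/8$. The limiting coefficient $a_k$ is $\pi/2$ times the coefficient of $e^{-y}$ at large $y$, namely $\pi j_k^2/16|J_1(j_k)|$. We obtain
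\begin{equation}
\lim_{b\to0}\frac{m_k}{b^2}=\frac{\pi j_k^2}8,\qquad
\lim_{b\to0}\frac1{b^3}\,G_1\Big(\frac T{b^2}\Big)=\frac{\pi^2}{256}\sum_{k\ge1}\frac{j_k^4}{J_1(j_k)^2}\,e^{-\pi j_k^2T/8}.
\label{bessel}
\end{equation}
At small $T$ the right hand side behaves as $1/\pi T^3$, in agreement with $C\simeq1/\pi b^3$.

\section{Discussion}\label{disc}

The two cases solved earlier share the function $\cosh/\sinh^3$, and one might have taken this form to be universal. It is not. By \eqref{asym} it requires $\delta$ to be an integer, and then the equation $2b^2-(3-4\delta)b+1=0$ has no positive rational roots other than $1$ and $\frac12$. Every unitary minimal model with $c>0$ therefore has a different two-point function. For the model $(m,m+1)$ the offset is $\delta=-(m-1)(m-2)/4m$. In particular, for the Ising model
\begin{equation}
m_k=\frac83(\sqrt2-1)\Big(k-\frac16\Big)+O(k^{-3}),\qquad G_\Lambda(T)\simeq\frac{3\pi}{T^3}\quad(T\to0).
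\end{equation}
The offset and the ratios $m_k/m_1$ do not depend on the unit of time. They could be looked for in simulations of the kind performed in \cite{AAJK}.

Some questions remain. For generic $b$ we have no closed expression for the lowest masses; they are determined by \eqref{eig}, or by the integrals \eqref{moments} and the bounds \eqref{encl}. A proof that the lattice amplitudes converge at $\Lambda>0$ would be desirable, and the exact equation \eqref{sym} is a natural place to start. Finally, $T$ is a distance with shortcuts along the loops \cite{Budd}. For $n\ne0$ it should not be identified with the geodesic distance \cite{AKW,AAJK}, and our results do not determine the geodesic Hausdorff dimension.

\end{document}
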